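# The bending Γ-limit of a prestrained sheet for every preferred metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Γ-limit, in the bending regime, of a thin sheet with prestrain $A(x')+hB(x',x_3/h)$ and an elastic law depending on all three space variables. The leading-order metric $A^2$ is an arbitrary Lipschitz metric, and no centering condition is imposed on $B$. In this generality the limit was known only for $A=\mathrm{Id}$. The result answers a question of Padilla-Garza and proves, in the bending regime, a conjecture of Lewicka and Lučić. The main step shows that, near any $W^{2,2}$ isometric immersion, every membrane strain of order $h$ can be produced at vanishing bending cost. The construction uses sparse bands of rounded Yoshimura folds.

## 1. Setting and results

### 1.1 The model

Let $\omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain. Put $I=(-\frac12,\frac12)$, $\Omega=\omega\times I$, $x=(x',x_3)$ and $\nabla_h=(\partial_1\,|\,\partial_2\,|\,h^{-1}\partial_3)$.

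We write $\mathbb S$ for the symmetric $2\times2$ matrices. Planar vectors, and $2\times2$ or $3\times2$ matrices, are padded with zeros when combined with three-dimensional objects. Every symmetric $3\times3$ matrix $X$ equals $X_{2\times2}+\operatorname{sym}(d\otimes e_3)$ for a unique $d\in\mathbb R^3$, which is linear in $X$.

The prestrain is $A^h(x)=A(x')+hB^h(x)$. Here $A$ is a Lipschitz field of symmetric positive definite $3\times3$ matrices on $\overline\omega$, and
$$B^h\to B\ \text{ in }L^2(\Omega;\mathbb R^{3\times3}),\qquad h\|B^h\|_{L^\infty}\to0 .$$
Put $G=A^2$ and $g=G_{2\times2}$.

The elastic law is a Borel function $W:\Omega\times\mathbb R^{3\times3}\to[0,\infty]$ satisfying:

* **(W1)** $W(x,RF)=W(x,F)$ for all $R\in SO(3)$.
* **(W2)** $W(x,F)\ge c\operatorname{dist}^2(F,SO(3))$ for some $c>0$.
* **(W3)** $W(x,\mathrm{Id})=0$ and $W(x,\mathrm{Id}+F)=\frac12Q_3(x,F)+o(|F|^2)$, uniformly in $x$. Here $Q_3(x,\cdot)$ is a quadratic form with bounded measurable coefficients.

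It follows that $Q_3(x,F)$ depends only on $\operatorname{sym}F$ and is uniformly comparable to $|\operatorname{sym}F|^2$. The rescaled energy is
$$\mathcal I^h(y)=\frac1{h^2}\int_\Omega W\big(x,\nabla_hy\,(A^h)^{-1}\big)\,dx,\qquad y\in W^{1,2}(\Omega;\mathbb R^3).$$

Let $\mathcal Y=\{y\in W^{2,2}(\omega;\mathbb R^3):\nabla y^T\nabla y=g\}$. For $y\in\mathcal Y$, let $\nu=\partial_1y\times\partial_2y/\sqrt{\det g}$, and define the Cosserat vector $b$ and the frame $P$ by
$$\beta=\sqrt{\det G/\det g},\qquad b=\nabla y\,g^{-1}(G_{13},G_{23})^T+\beta\nu,\qquad P=(\nabla y\,|\,b).$$
Then $\nu,b,P\in W^{1,2}\cap L^\infty$ and $P\in SO(3)A$ almost everywhere. For $X\in\mathbb R^{2\times2}$ put
$$Q_2(x,X)=\min_{d\in\mathbb R^3}Q_3\big(x,A^{-1}(X+d\otimes e_3)A^{-1}\big).$$
The limit functional is $+\infty$ outside $\mathcal Y$, and on $\mathcal Y$ it is
$$\mathcal I(y)=\frac12\int_\omega\min_{s\in\mathbb S}\int_IQ_2\big(x,\,s+x_3\nabla y^T\nabla b-(AB)_{2\times2}\big)\,dx_3\,dx'.$$
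The pointwise minimizers are measurable and, by uniform coercivity, square integrable. Hence
$$\mathcal I(y)=\min_{\substack{s\in L^2(\omega;\mathbb S)\\ d\in L^2(\Omega;\mathbb R^3)}}\frac12\int_\Omega Q_3\big(x,A^{-1}(s+x_3\nabla y^T\nabla b+d\otimes e_3-AB)A^{-1}\big)\,dx. \tag{1}$$

### 1.2 Previous results

The bending theory was derived by Friesecke, James and Müller [FJM02], and for non-Euclidean plates in [LP, KS, BLS]. In those settings the optimal membrane strain $s$ is zero. The difficulty in the present problem is to realize a nonzero $s$. The best results we know of are the following.

* For $A=\mathrm{Id}$, Schmidt [S] treated $W$ and $B$ depending only on $x_3$. Agostiniani, Lucantonio and Lučić [ALL] treated homogeneous $W$ under the condition $\operatorname{curl}\operatorname{curl}\int_IB_{2\times2}\,dx_3=0$.
* For general smooth $A$ and homogeneous $W$, Lewicka and Lučić [LL] obtained the Γ-limit when $\int_I\operatorname{sym}(AB)\,dx_3=0$. They noted that a linear strain can be allowed as the in-plane mean. They conjectured that the condition can be removed altogether [LL, §1.1].
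* Padilla-Garza [PG] proved compactness and the lower bound $\mathcal I$ for every smooth $A$. He proved the matching upper bound for $A=\mathrm{Id}$. For general $A$ he proved it only for centered prestrain and $W$ independent of $x_3$, and he left the general case as an open question. The extension to in-plane homogenization in [BNPS] also has $A=\mathrm{Id}$.
* For inhomogeneous shells, also with in-plane homogenization, Hornung and Velčić [HV] constructed recovery sequences when the Gauss curvature is positive and the limit deformation is in $W^{2,\infty}$.

### 1.3 New results

**Theorem 1.** *Under the assumptions of §1.1, $\mathcal I^h$ Γ-converges to $\mathcal I$ in $W^{1,2}(\Omega;\mathbb R^3)$. More precisely:*

1. *If $h\to0$, $\mathcal I^h(y^h)\le C$ and $\int_\Omega y^h=0$, then a subsequence of $y^h$ converges in $W^{1,2}$ to some $y\in\mathcal Y$, with $\nabla_hy^h\to P$ in $L^2$.*
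2. *If $y^h\to y$ in $W^{1,2}$, then $\liminf\mathcal I^h(y^h)\ge\mathcal I(y)$.*
3. *For every $y\in\mathcal Y$ there are $y^h\to y$ in $W^{1,2}$ with $\nabla_hy^h\to P$ in $L^2$ and $\mathcal I^h(y^h)\to\mathcal I(y)$.*

The new assertion is part 3. It needs no condition on the curvature of $g$ or the topology of $\omega$, and no regularity of $y$ beyond $W^{2,2}$. Parts 1 and 2 are known for smooth $A$. Section 5 gives their standard proof under our assumptions.

**Corollary 2.** *We have $\inf\mathcal I^h\to\inf\mathcal I$. Suppose in addition that $W$ is independent of $x_3$. Put $\mathcal B=(AB)_{2\times2}$, $\mathcal B_0=\int_I\mathcal B\,dx_3$ and $\mathcal B_1=12\int_Ix_3\mathcal B\,dx_3$. Then on $\mathcal Y$ the Γ-limit is*
$$\frac1{24}\int_\omega Q_2\big(x',\nabla y^T\nabla b-\mathcal B_1\big)\,dx'+\frac12\int_\Omega Q_2\big(x',\mathcal B-\mathcal B_0-x_3\mathcal B_1\big)\,dx .$$

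The first claim is the usual consequence of Γ-convergence and compactness. The second follows by orthogonal decomposition in $L^2(I)$. This is the functional of [LL], now without their zero-mean condition. So their conjecture holds in the bending regime.

The construction also gives a purely geometric statement.

**Theorem 3.** *Let $g$ be a Lipschitz Riemannian metric on $\overline\omega$, let $y\in W^{2,2}(\omega;\mathbb R^3)$ be an isometric immersion of $g$, and let $s\in L^2(\omega;\mathbb S)$. There are $v^h\in C^\infty(\overline\omega;\mathbb R^3)$ such that*
$$v^h\to y\ \text{ strongly in }W^{2,2},\qquad \frac{(\nabla v^h)^T\nabla v^h-g}{2h}\to s\ \text{ strongly in }L^2 .$$

### 1.4 Why a different construction is needed

The proof in [PG] has three steps. It approximates $y$ by smooth isometric immersions, solves the linear equation $\operatorname{sym}(\nabla y^T\nabla w)=s$ where the surface is curved, and adds wrinkles where it is flat. The first two steps fail for general metrics.

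First, Derfner, Kupferman and Maor [DKM] showed that in negative curvature $C^2$ isometric immersions need not be dense in $\mathcal Y$.

Second, linear strains need not be dense in $L^2$, even on a polynomial surface without flat regions. On the unit disc, in polar coordinates, let
$$y=(x',\psi),\qquad\psi=(2r^3-3r^5)\cos3\theta,\qquad\varphi=(1-r^2)^3,\qquad\sigma=\operatorname{cof}\nabla^2\varphi .$$
The field $\sigma$ is symmetric, divergence free, and zero on the boundary. Also
$$\sigma:\nabla^2\psi=\varphi_{rr}\big(r^{-1}\psi_r+r^{-2}\psi_{\theta\theta}\big)+r^{-1}\varphi_r\psi_{rr}=0,$$
because the two terms are $\pm72r(1-r^2)^2(1-5r^2)\cos3\theta$. Thus $\operatorname{div}(\nabla y\,\sigma)=0$, and the nonzero field $\sigma$ is orthogonal to every $\operatorname{sym}(\nabla y^T\nabla w)$.

We use instead a local nonlinear construction at the length scale $\sqrt h$. At this scale the surface is a shallow shell of nearly constant curvature. We build a folded pattern that produces a large uniaxial strain $\mu$ at cost $o(\mu)$. Placing it in bands of area fraction $1/\mu$ produces a unit strain at cost $o(1)$. This yields all positive semidefinite strains. A uniform contraction, as in [PG], then yields all strains.

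The pattern is a version of Yoshimura's [Y], also known as the Schwarz lantern. Horák, Lord and Peletier [HLP] used a smoothed Yoshimura pattern to show that the energy of an axially compressed cylinder can be much smaller than its shortening. Lemma 6 gives an explicit construction with this property that also covers elliptic and hyperbolic shells.

## 2. The cell problem

In this section $x=(x_1,x_2)\in\mathbb R^2$. Let $\mathcal P$ be the algebra generated by the smooth doubly periodic functions, with all period lattices allowed. It is closed under differentiation and invertible linear changes of variables.

Every $f\in\mathcal P$ is bounded and is a uniform limit of trigonometric polynomials. It therefore has a mean $\langle f\rangle$, the limit of its averages over large squares. The mean is invariant under invertible linear changes of variables, and
$$f(\cdot/\varepsilon)\overset{*}{\rightharpoonup}\langle f\rangle\quad\text{in }L^\infty\text{ as }\varepsilon\to0. \tag{2}$$

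A *pattern* is a pair $(u,\zeta)\in\mathcal P^2\times\mathcal P$. For $H,S\in\mathbb S$, define its strain and its cost by
$$E_H(u,\zeta)=\operatorname{sym}\nabla u+\tfrac12\nabla\zeta\otimes\nabla\zeta-\zeta H,$$
$$J_{H,S}(u,\zeta)=\big\langle|E_H(u,\zeta)-S|^2+|\nabla^2\zeta|^2\big\rangle .$$
We call $S$ *free for $H$* if the infimum of $J_{H,S}$ over all patterns is zero.

**Theorem 4.** *Every positive semidefinite $S\in\mathbb S$ is free for every $H\in\mathbb S$.*

### 2.1 Elementary properties

**Lemma 5.** *(a) The matrices that are free for $H$ form a closed convex cone.*

*(b) If $S$ is free for $H$, $L$ is invertible and $\tau=\pm1$, then $L^TSL$ is free for $\tau L^THL$.*

*Proof.* (a) Closedness follows from the triangle inequality. For $R>0$, the dilated pattern $u_R=R^3u(\cdot/R)$, $\zeta_R=R^2\zeta(\cdot/R)$ satisfies
$$J_{H,R^2S}(u_R,\zeta_R)=R^4\big\langle|E_H(u,\zeta)-S|^2\big\rangle+\big\langle|\nabla^2\zeta|^2\big\rangle . \tag{3}$$
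So the set is a cone. For two patterns we have
$$E_H(u+\hat u-\zeta\nabla\hat\zeta,\ \zeta+\hat\zeta)=E_H(u,\zeta)+E_H(\hat u,\hat\zeta)-\zeta\nabla^2\hat\zeta .$$
Let $S$ and $\hat S$ be free. First choose $(u,\zeta)$ with $J_{H,S}\le\eta$. Then choose $(\hat u,\hat\zeta)$ with $J_{H,\hat S}\le\eta/(1+\|\zeta\|_\infty^2)$. The combined pattern has $J_{H,S+\hat S}\le C\eta$, so $S+\hat S$ is free.

(b) The pattern $\big(L^Tu(L\,\cdot),\ \tau\zeta(L\,\cdot)\big)$ has strain $L^TE_H(u,\zeta)(L\,\cdot)L$ with respect to $\tau L^THL$. Its Hessian is $\tau L^T\nabla^2\zeta(L\,\cdot)L$. ∎

### 2.2 A pattern with large strain

**Lemma 6.** *Let $H=\operatorname{diag}(1,a)$ with $a\in\mathbb R$. For every sufficiently large $N$ there are a number $\mu\ge N^6/4$ and a smooth pattern, periodic in $x_1$ and in $x_2$, such that*
$$\big\langle|E_H(u,\zeta)-\mu\,e_2\otimes e_2|^2\big\rangle\le CN^{-12},\qquad\big\langle|\nabla^2\zeta|^2\big\rangle\le CN^{22}.$$
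*The constant $C$ depends only on $a$.*

*Proof.* Put
$$\lambda=N^3,\qquad\kappa=N^{-4},\qquad\delta=N^{-10}.$$

**Step 1: a rounded fold.** Fix a smooth even function $f_1$ with $f_1(t)=|t|$ for $|t|\ge1$ and $\int_{\mathbb R}((f_1')^2-1)\,dt=0$. To find one, start from a convex even smoothing of $|t|$, for which the integral is negative. Add a multiple of an even bump supported in $(-1,1)$, and apply the intermediate value theorem.

Define
$$f(t)=\delta f_1(t/\delta),\qquad\gamma(t)=\frac12\int_{-\infty}^t\big((f')^2-1\big).$$
The functions $f-|\cdot|$, $\gamma$ and $f''$ vanish outside $[-\delta,\delta]$, and
$$\big|f(t)-|t|\big|+|\gamma(t)|\le C\delta,\qquad|f'|\le C,\qquad|f''|\le C/\delta. \tag{4}$$

**Step 2: three identities.** For $|t|\le1$ and $|r|<1-\delta$, put
$$\begin{aligned}Z(t,r)&=f(t-r)-\tfrac12t^2-\tfrac16,\\ U(t,r)&=tf(t-r)+r-\tfrac13(t^3+2t)-\gamma(t-r),\\ V(t,r)&=\gamma(t-r).\end{aligned}$$
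With $f,f',\gamma'$ evaluated at $t-r$, the derivatives are
$$Z_t=f'-t,\qquad Z_r=-f',\qquad V_t=\gamma'=-V_r,$$
$$U_t=f+tf'-t^2-\tfrac23-\gamma',\qquad U_r=1-tf'+\gamma' .$$
Since $2\gamma'=(f')^2-1$, we get
$$U_t+\tfrac12Z_t^2-Z=0,\qquad U_r+V_t+Z_tZ_r=0,\qquad V_r+\tfrac12Z_r^2=\tfrac12. \tag{5}$$

Near the edges, write $t=\pm1+\tau$. There $|t-r|>\delta$, and
$$Z=\tfrac13\mp r-\tfrac12\tau^2,\qquad U=\big(\tfrac13\mp r\big)\tau-\tfrac13\tau^3,\qquad V=0 .$$
Reflect $Z$ and $V$ evenly, and $U$ oddly, across $t=\pm1$. This gives smooth functions on $\mathbb R\times(-1+\delta,1-\delta)$ that are $4$-periodic in $t$. The reflections preserve (5).

**Step 3: the pattern.** Let $T$ be the $4$-periodic triangle wave with $T(t)=t$ on $[-1,1]$ and $T(2-t)=T(t)$. Then
$$Z(t,r)=f(T(t)-r)-\tfrac12T(t)^2-\tfrac16,\qquad V(t,r)=\gamma(T(t)-r).$$

Let $T_\kappa$ be the mollification of $T$ at scale $\kappa$, using a fixed even nonnegative kernel supported in $[-1,1]$. It agrees with $T$ outside the $\kappa$-neighbourhood of the odd integers, a set of density $\kappa$. Moreover, for some $c>0$,
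$$|T_\kappa|\le1-c\kappa,\qquad|T_\kappa-T|\le\kappa,\qquad|T_\kappa'|\le1,\qquad|T_\kappa''|\le C/\kappa .$$

Put $r(x_2)=T_\kappa(\lambda x_2)$. For large $N$ we have $|r|<1-\delta$. Also
$$\mu_0:=\tfrac12\langle(r')^2\rangle\ge\tfrac12\lambda^2(1-\kappa),\qquad\langle(r'')^2\rangle\le C\lambda^4/\kappa .$$
Let $v(x_2)$ be a periodic primitive of $\mu_0-\frac12(r')^2$. Define
$$\zeta(x)=Z(x_1,r(x_2)),\qquad u^0(x)=\Big(U(x_1,r(x_2)),\ \ r'(x_2)V(x_1,r(x_2))+v(x_2)\Big).$$
These functions are smooth, with periods $4$ in $x_1$ and $4/\lambda$ in $x_2$.

By the first two identities in (5), the $11$ and $12$ entries of $E_H(u^0,\zeta)$ vanish. By the third,
$$E_H(u^0,\zeta)=(\mu_0+r''V-a\zeta)\,e_2\otimes e_2 . \tag{6}$$
Integrating first in $x_1$ and using (4), we obtain
$$\langle|r''V|^2\rangle\le C\delta^3\lambda^4/\kappa=CN^{-14}. \tag{7}$$
Similarly, $|\nabla^2\zeta|\le C\big(\lambda^2|f''(T(x_1)-r)|+|r''|+1\big)$, so
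$$\langle|\nabla^2\zeta|^2\rangle\le C\lambda^4(\delta^{-1}+\kappa^{-1})\le CN^{22}.$$
This is the second estimate of the lemma.

**Step 4: removing the term $a\zeta$.** The unrounded pattern is
$$\zeta_0(x)=|T(x_1)-T(\lambda x_2)|-\tfrac12T(x_1)^2-\tfrac16 .$$
By (4) and the properties of $T_\kappa$,
$$\langle|\zeta-\zeta_0|^2\rangle\le C(\delta^3+\kappa^3)\le CN^{-12}. \tag{8}$$

We claim that $\zeta_0$ is a sum of three plane waves. Let $\phi$ be the even $4$-periodic function with $\phi(t)=|t|-t^2/4$ for $|t|\le4$. Then
$$|T(t)-T(z)|-\tfrac12T(t)^2-\tfrac12T(z)^2+1=\phi(t-z)+\phi(t+z-2).$$
On $[-1,1]^2$ this follows from $\phi(t+z-2)=1-(t+z)^2/4$. Both sides are $4$-periodic in each variable and invariant under $t\mapsto2-t$ and $z\mapsto2-z$. Hence the identity holds everywhere.

The means of $\phi$ and $\frac12T^2$ are $\frac23$ and $\frac16$. Let $\Phi$ and $\Psi$ be periodic primitives of $\phi-\frac23$ and $\frac12T^2-\frac16$. Then
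$$\zeta_0-\tfrac13=\Phi'(x_1-\lambda x_2)+\Phi'(x_1+\lambda x_2-2)+\Psi'(\lambda x_2).$$
Consider the periodic $C^1$ vector field
$$w=\lambda^{-2}\Phi(x_1-\lambda x_2)\,(-1,-\lambda)+\lambda^{-2}\Phi(x_1+\lambda x_2-2)\,(-1,\lambda)+\lambda^{-1}\Psi(\lambda x_2)\,e_2 .$$
Since $\operatorname{sym}\big((-1,\pm\lambda)\otimes(1,\pm\lambda)\big)=\operatorname{diag}(-1,\lambda^2)$, we have
$$\big|\operatorname{sym}\nabla w-(\zeta_0-\tfrac13)\,e_2\otimes e_2\big|\le C\lambda^{-2}=CN^{-6}. \tag{9}$$
After a sufficiently fine mollification, $w$ is smooth and still satisfies (9), with a larger constant.

Put $u=u^0+aw$ and $\mu=\mu_0-a/3$. Then $\mu\ge N^6/4$ for large $N$, and (6)–(9) give the first estimate. ∎

### 2.3 Dilution

**Lemma 7.** *The matrix $e_2\otimes e_2$ is free for $H=\operatorname{diag}(1,a)$.*

*Proof.* Dilate the pattern of Lemma 6 with $R^2=N^{17}$. By (3), the new pattern has target strain at least $N^{23}/4$ and cost at most $CN^{22}$. So, given $\eta>0$, we can fix $\mu>2$ and a pattern with
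$$J_{H,\,\mu e_2\otimes e_2}(u,\zeta)\le\eta\mu .$$
This pattern is periodic in $x_1$, and periodic in $x_2$ with some period $\ell$.

For $j\in\mathbb N$, choose $\chi\in C_c^\infty((-1,j\ell+1);[0,1])$ with $\chi=1$ on $[0,j\ell]$ and with $\chi',\chi''$ bounded independently of $j$. Let $L_j=\mu\int\chi\ge\mu j\ell$. For large $j$ we have $L_j>j\ell+2$, so we may extend $\chi$ periodically with period $L_j$. Then $\langle\chi\rangle=1/\mu$, and therefore
$$\tilde\zeta=\chi(x_2)\zeta,\qquad\tilde u=\chi(x_2)u+e_2\int_0^{x_2}(1-\mu\chi)$$
is a pattern. It satisfies
$$E_H(\tilde u,\tilde\zeta)-e_2\otimes e_2=E_H(\chi u,\chi\zeta)-\mu\chi\,e_2\otimes e_2 .$$

Consider the integrand of $J_{H,e_2\otimes e_2}(\tilde u,\tilde\zeta)$ over one period of $\chi$.

* Outside the support of $\chi$, it vanishes.
* On the band of width $j\ell$, which contains exactly $j$ periods of $(u,\zeta)$, it equals the integrand of $J_{H,\mu e_2\otimes e_2}(u,\zeta)$.
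* On the two transition strips of width one, it is bounded by a constant $C'$ independent of $j$.

Hence
$$J_{H,\,e_2\otimes e_2}(\tilde u,\tilde\zeta)\le\frac{j\ell}{L_j}\,\eta\mu+\frac{2C'}{L_j}\le\eta+\frac{2C'}{L_j}.$$
Let $j\to\infty$, and then $\eta\to0$. ∎

*Proof of Theorem 4.* By Lemma 5(a), it suffices to show that $n\otimes n$ is free for a dense set of unit vectors $n$.

Suppose $H=0$. The pattern $\zeta=2k^{-1}\sin(kx_2)$, $u=-(2k)^{-1}\sin(2kx_2)e_2$ has strain $e_2\otimes e_2$ and $|\nabla^2\zeta|\le2k$. Let $k\to0$ and apply Lemma 5(b).

Suppose $H\ne0$. For all but finitely many $n$ we have $Hn^\perp\cdot n^\perp\ne0$. For such $n$, completing the square gives
$$Hx\cdot x=\tau\big((m\cdot x)^2+a(n\cdot x)^2\big),$$
with $\tau=\pm1$, $a\in\mathbb R$, and $m,n$ linearly independent. Put $Lx=(m\cdot x,n\cdot x)$. Then $H=\tau L^T\operatorname{diag}(1,a)L$ and $n\otimes n=L^T(e_2\otimes e_2)L$. Lemmas 7 and 5(b) finish the proof. ∎

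## 3. Variable curvature and strain

The next lemma needs only square integrability of the curvature. This is why we never have to approximate $y$ by smooth isometric immersions.

**Lemma 8.** *Let $H,S\in L^2(\omega;\mathbb S)$ with $S\ge0$ almost everywhere, and let $\eta>0$. There are $u^\varepsilon\in C_c^\infty(\omega;\mathbb R^2)$ and $\zeta^\varepsilon\in C_c^\infty(\omega)$, for $0<\varepsilon\le1$, such that*
$$\|\nabla^ku^\varepsilon\|_\infty+\|\nabla^k\zeta^\varepsilon\|_\infty\le C_\eta\,\varepsilon^{-k}\qquad(k=0,1,2), \tag{10}$$
*with $C_\eta$ independent of $\varepsilon$, and*
$$\limsup_{\varepsilon\to0}\int_\omega\Big|\varepsilon\operatorname{sym}\nabla u^\varepsilon+\tfrac{\varepsilon^2}2\nabla\zeta^\varepsilon\otimes\nabla\zeta^\varepsilon-\zeta^\varepsilon H-S\Big|^2+\big|\varepsilon^2\nabla^2\zeta^\varepsilon\big|^2\,dx'\le\eta^2 . \tag{11}$$

*Proof.* Fix $\theta>0$. For a fixed pattern, $J_{H_0,S_0}$ is continuous in $(H_0,S_0)$. By Theorem 4, the open sets $\{(H_0,S_0):J_{H_0,S_0}(u,\zeta)<\theta\}$ cover $\mathbb S\times\{S_0\ge0\}$. Take a countable subcover. This gives patterns $(u_j,\zeta_j)$ and a measurable partition $(\omega_j)$ of almost all of $\omega$ such that
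$$J_{H(x'),S(x')}(u_j,\zeta_j)<\theta\qquad\text{for }x'\in\omega_j .$$

Choose finitely many compact sets $K_j\subset\omega_j$, $j\le m$, whose union $K$ satisfies $\int_{\omega\setminus K}|S|^2<\theta$. Let $C_*$ bound $|\nabla u_j|+|\zeta_j|+|\nabla\zeta_j|^2+|\nabla^2\zeta_j|$ for all $j\le m$. Then choose pairwise disjoint open sets $O_j$ with $K_j\subset O_j\subset\omega$, whose union $O$ satisfies
$$C_*^2\int_{O\setminus K}(1+|H|^2)<\theta .$$
Take $\chi_j\in C_c^\infty(O_j;[0,1])$ equal to $1$ near $K_j$, and set
$$(u^\varepsilon,\zeta^\varepsilon)(x')=\sum_{j\le m}\chi_j(x')\,(u_j,\zeta_j)(x'/\varepsilon).$$
Then (10) holds.

On $K_j$, the integrand in (11) is a quadratic polynomial in $(H(x'),S(x'))$. Its coefficients are elements of $\mathcal P$ evaluated at $x'/\varepsilon$. By (2), its integral converges to
$$\int_{K_j}J_{H(x'),S(x')}(u_j,\zeta_j)\,dx'\le\theta|K_j| .$$

On $\omega\setminus K$, the terms containing derivatives of $\chi_j$ are uniformly $O(\varepsilon)$. So there the integrand is at most
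$$C|S|^2+CC_*^2(1+|H|^2)\mathbf 1_{O\setminus K}+O(\varepsilon^2),$$
with an absolute constant $C$. The upper limit in (11) is thus at most $(|\omega|+C)\theta$. Choose $\theta$ small. ∎

## 4. The recovery sequence

### 4.1 Mollification

Fix $y\in\mathcal Y$. We use the dual frame and the second fundamental form
$$D=P^{-T}=PG^{-1}\in W^{1,2}\cap L^\infty,\qquad H=\nu\cdot\nabla^2y=-\nabla y^T\nabla\nu\in L^2(\omega;\mathbb S).$$
Since $P^T\nu=\beta e_3$, we have $\nu=\beta De_3$.

Using Stein's extension operator, extend $y$ to a map in $W^{2,2}\cap W^{1,\infty}(\mathbb R^2)$, and extend $b,\nu,D$ to maps in $W^{1,2}\cap L^\infty(\mathbb R^2)$. A subscript $h$ on a function denotes mollification at scale $h$, by a fixed even nonnegative kernel supported in the unit disc. In particular $P_h=(\nabla y_h\,|\,b_h)$.

For every $f\in W^{1,2}(\mathbb R^2)$,
$$h^{-1}\|f_h-f\|_{L^2}+\|\nabla f_h-\nabla f\|_{L^2}+h\|\nabla f_h\|_{L^\infty}+h\|\nabla^2f_h\|_{L^2}\to0 . \tag{12}$$
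Indeed, each term is bounded by $C\|\nabla f\|_{L^2}$ and tends to zero for $f\in C_c^\infty$. For the first term this uses that the kernel is even.

We also have
$$\sup_\omega\operatorname{dist}(P_h,SO(3)A)\to0 . \tag{13}$$
This is the argument of Schoen and Uhlenbeck [SU]. Let $\Delta$ be the disc of radius $h$ centred at $x'\in\omega$. By Poincaré's inequality,
$$h^{-2}\int_{\Delta}|P-P_h(x')|^2\le C\int_{\Delta}|\nabla P|^2\to0,$$
uniformly in $x'$. Moreover $|\Delta\cap\omega|\ge ch^2$, $P\in SO(3)A$ almost everywhere in $\omega$, and $A$ is uniformly continuous. These facts give (13).

### 4.2 Realizing an arbitrary strain

**Proposition 9.** *Let $y\in\mathcal Y$, $s\in L^2(\omega;\mathbb S)$ and $d\in L^2(\Omega;\mathbb R^3)$. There are Lipschitz maps $y^h:\Omega\to\mathbb R^3$ such that, with $F^h=\nabla_hy^h$:*

* *(a) $y^h\to y$ and $F^h\to P$ in $L^2(\Omega)$;*
* *(b) $\operatorname{dist}(F^h,SO(3)A)\to0$ in $L^\infty(\Omega)$;*
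* *(c) $\dfrac{(F^h)^TF^h-G}{2h}\to\operatorname{sym}\big(s+x_3\nabla y^T\nabla b+d\otimes e_3\big)$ in $L^2(\Omega)$;*
* *(d) the maps $v^h=y^h(\cdot,0)$ are smooth and have the two convergence properties of Theorem 3.*

*Proof.* By density and a diagonal argument, we may assume that $s$ is bounded. By a second diagonal argument, it suffices to do the following for each $\eta>0$: construct a family satisfying (a) and (b), for which the errors in (c) and (d) have upper limit at most $C\eta$, with $C$ independent of $\eta$.

Fix $\eta$. Below, $C_\eta$ denotes constants independent of $h$, and all $o(\cdot)$ terms refer to $h\to0$.

**Step 1: the ansatz.** Choose a constant $k$ with $S:=s+kg\ge0$. Apply Lemma 8 to $H$, $S$ and $\eta$. Put
$$\varepsilon=\sqrt h,\qquad u=u^\varepsilon,\qquad\zeta=\zeta^\varepsilon,\qquad p=\varepsilon\nabla\zeta .$$
By (10), the fields $u$, $\zeta$, $p$, $\varepsilon\nabla u$ and $\varepsilon^2\nabla^2\zeta$ are bounded uniformly in $h$.

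In Step 3 we will choose $q^h:\Omega\to\mathbb R^3$ with
$$|q^h|\le C_\eta,\qquad|\partial_1q^h|+|\partial_2q^h|\le C_\eta h^{-1/2}. \tag{14}$$
Define $y^h=(1-kh)\tilde y^h$, where
$$\tilde y^h=y_h+hx_3b_h+h\zeta\nu_h+h^{3/2}D_h(u-x_3\beta p)+h^2D_h\int_0^{x_3}q^h(x',t)\,dt .$$

Introduce the uniformly bounded matrix field
$$\Xi=\varepsilon\nabla u-x_3\beta\,\varepsilon^2\nabla^2\zeta+q^h\otimes e_3 .$$
Differentiation shows that $\tilde F=\nabla_h\tilde y^h$ satisfies
$$\tilde F=P_h+h^{1/2}\big(\nu_h\otimes p-\beta D_hp\otimes e_3\big)+h\big(x_3\nabla b_h+\zeta\nabla\nu_h+D_h\Xi\big)+\rho^h, \tag{15}$$
with $|\rho^h|\le C_\eta h^{3/2}(1+|\nabla D_h|)$.

By (12), $\|\tilde F-P_h\|_{L^\infty}\to0$. Together with (13), this proves (a) and (b).

**Step 2: the metric.** Put
$$\Lambda=\beta(e_3\otimes p-p\otimes e_3),\qquad M=x_3\nabla b+\zeta\nabla\nu+D\Xi .$$
Then $\Lambda$ is skew, and $D\Lambda=\nu\otimes p-\beta Dp\otimes e_3$.

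By (12), removing the mollifications in (15) changes the right side by $o(h)$ in $L^2$. Hence
$$Y:=\tilde F-P-h^{1/2}D\Lambda=hM+o(h)\quad\text{in }L^2 .$$
The field $Y$ is uniformly bounded and tends to zero in measure. Also $|M|\le C_\eta(1+|\nabla b|+|\nabla\nu|)$, and this bound is a fixed $L^2$ function. By dominated convergence, $\|Y^TY\|_{L^2}=o(h)$.

Now use $P^TP=G$, $P^TD=\mathrm{Id}$ and $D^TD=G^{-1}$. The term of order $h^{1/2}$ in $\tilde F^T\tilde F$ is $\Lambda+\Lambda^T=0$. Including the factor $1-kh$, we obtain
$$\frac{(F^h)^TF^h-G}{2h}=\operatorname{sym}(P^TM)+\tfrac12\Lambda^TG^{-1}\Lambda-kG+o(1)\quad\text{in }L^2 . \tag{16}$$

The first two columns of $D\Lambda$ are $p_1\nu$ and $p_2\nu$. We may therefore write
$$\tfrac12\Lambda^TG^{-1}\Lambda=\tfrac12p\otimes p+\operatorname{sym}(\ell^h\otimes e_3),\qquad G=g+\operatorname{sym}(\ell_0\otimes e_3).$$
Here $\ell_0$ is Lipschitz. The vector $\ell^h$ is quadratic in $p$ with Lipschitz coefficients, so it satisfies the bounds (14). Finally,
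$$P^T\nabla b=\nabla y^T\nabla b+e_3\otimes(\nabla b)^Tb,\qquad P^T\nabla\nu=-H+e_3\otimes(\nabla\nu)^Tb .$$
Up to $o(1)$, the right side of (16) is thus
$$\begin{aligned}&\big[\varepsilon\operatorname{sym}\nabla u+\tfrac12p\otimes p-\zeta H-kg\big]+x_3\operatorname{sym}(\nabla y^T\nabla b)-x_3\beta\,\varepsilon^2\nabla^2\zeta\\ &\quad+\operatorname{sym}\Big(\big[q^h+\ell^h+x_3(\nabla b)^Tb+\zeta(\nabla\nu)^Tb-k\ell_0\big]\otimes e_3\Big).\end{aligned} \tag{17}$$

**Step 3: choice of $q^h$.** Choose $q_0\in C^\infty(\overline\Omega;\mathbb R^3)$ and $q_1\in C^\infty(\overline\omega;\mathbb R^3)$, independent of $h$, with
$$\big\|q_0-d-k\ell_0+x_3(\nabla b)^Tb\big\|_{L^2}\le\eta,\qquad\Big(\sup_\varepsilon\|\zeta^\varepsilon\|_\infty\Big)\big\|q_1-(\nabla\nu)^Tb\big\|_{L^2}\le\eta .$$
Set $q^h=q_0-\ell^h-\zeta q_1$. This satisfies (14).

The second bracket in (17) is now within $2\eta$ of $d$ in $L^2$. By (11), the first bracket is within $\eta+o(1)$ of $s$, and $\|\varepsilon^2\nabla^2\zeta\|_{L^2}\le\eta+o(1)$. So the error in (c) has upper limit at most $(3+\|\beta\|_\infty)\eta$.

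**Step 4: the midsurface.** The map
$$v^h=(1-kh)\big(y_h+h\zeta\nu_h+h^{3/2}D_hu\big)$$
is smooth. The computation of Step 2 also holds in $L^2(\omega)$ on the slice $x_3=0$. Its upper $2\times2$ block gives
$$\limsup_{h\to0}\Big\|\frac{(\nabla v^h)^T\nabla v^h-g}{2h}-s\Big\|_{L^2}\le\eta .$$
By (10) and (12), $v^h\to y$ in $W^{1,2}$ and
$$\partial_{ij}v^h=\partial_{ij}y+(\varepsilon^2\partial_{ij}\zeta)\,\nu+o(1)\quad\text{in }L^2 .$$
Thus (11) gives $\limsup\|v^h-y\|_{W^{2,2}}\le\eta$. ∎

*Proof of Theorem 3.* Apply Proposition 9(d) with $A=\operatorname{diag}(\sqrt g,1)$. ∎

*Proof of Theorem 1, part 3.* Let $(s,d)$ be the minimizer in (1), and take $y^h$ from Proposition 9. By (a), $y^h\to y$ in $W^{1,2}$ and $\nabla_hy^h\to P$ in $L^2$.

Put $X^h=F^h(A^h)^{-1}$. Since $A^h\to A$ uniformly, (b) gives $\operatorname{dist}(X^h,SO(3))\to0$ uniformly. The assumptions on $B^h$ give
$$\frac{(A^h)^TA^h-G}{2h}=\operatorname{sym}(AB^h)+\frac h2(B^h)^TB^h\to\operatorname{sym}(AB)\quad\text{in }L^2 .$$
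Together with (c), this yields
$$\frac{(X^h)^TX^h-\mathrm{Id}}{2h}\to\Theta:=A^{-1}\operatorname{sym}\big(s+x_3\nabla y^T\nabla b+d\otimes e_3-AB\big)A^{-1}\quad\text{in }L^2 .$$

Write $\sqrt{(X^h)^TX^h}=\mathrm{Id}+h\Theta^h$. Then $h\Theta^h\to0$ uniformly and $\Theta^h\to\Theta$ in $L^2$. For small $h$ we have $\det X^h>0$. So polar decomposition, (W1) and (W3) give
$$\mathcal I^h(y^h)=\frac1{h^2}\int_\Omega W(x,\mathrm{Id}+h\Theta^h)\,dx\to\frac12\int_\Omega Q_3(x,\Theta)\,dx=\mathcal I(y).\qquad∎$$

## 5. Compactness and the lower bound

The argument is that of [FJM02], adapted to prestrain as in [LP, BLS, PG]. It rests on the rigidity theorem of [FJM02]: for a bounded connected Lipschitz domain $U\subset\mathbb R^3$ and $v\in W^{1,2}(U;\mathbb R^3)$, there is $R\in SO(3)$ with
$$\|\nabla v-R\|_{L^2(U)}\le C_U\|\operatorname{dist}(\nabla v,SO(3))\|_{L^2(U)} .$$
The constant is invariant under translations and dilations. It can be chosen uniformly over uniformly bi-Lipschitz images of $U$ [FJM06].

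*Proof of Theorem 1, part 1.* Put $F^h=\nabla_hy^h$ and $m^h=\operatorname{dist}(F^h,SO(3)A)$. By (W2) and the assumptions on $B^h$, we have $\|m^h\|_{L^2}\le Ch$.

For $z\in h\mathbb Z^2$, let $\Sigma_z$ and $\Sigma_z'$ be the squares centred at $z$ with sides $h$ and $3h$. Suppose $\Sigma_z'\subset\omega$. Apply rigidity on the box $\Sigma_z'\times hI$, after the linear change of variables $A(z)$. Since $A$ is Lipschitz, we obtain $R_z\in SO(3)$ with
$$\int_{\Sigma_z'\times I}|F^h-R_zA|^2\le C\int_{\Sigma_z'\times I}\big((m^h)^2+h^2\big).$$
Comparing on overlapping squares gives $\sum|R_z-R_{z'}|^2\le C$, where the sum is over neighbouring pairs.

Define $R^h=R_z$ on $\Sigma_z$. For $\omega'\Subset\omega$, and for small $h$ and $|\xi|$, it follows that
$$\|F^h-R^hA\|_{L^2(\omega'\times I)}\le Ch,\qquad\|R^h(\cdot+\xi)-R^h\|_{L^2(\omega')}\le C(|\xi|+h), \tag{18}$$
with $C$ independent of $\omega'$.

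By the Fréchet–Kolmogorov theorem, a subsequence of $R^h$ converges in $L^2_{\rm loc}$ to some $R$. By (18), $R\in W^{1,2}(\omega;SO(3))$. Since $|F^h|\le C+m^h$, we get $F^h\to RA$ in $L^2(\Omega)$. By Poincaré's inequality, $y^h$ converges in $W^{1,2}$ to a map $y$ independent of $x_3$. The first two columns of $RA$ are $\nabla y$. Hence $y\in\mathcal Y$ and $RA=P$. ∎

*Proof of Theorem 1, part 2.* We may pass to a subsequence along which the energies converge to a finite lower limit. We use the notation of part 1.

By (18), a further subsequence of $Z^h=h^{-1}\big((R^h)^TF^h-A\big)$ converges weakly in every $L^2(\omega'\times I)$ to some $Z\in L^2(\Omega)$. For $i=1,2$ and $x_3,x_3+\tau\in I$,
$$R^h\big(Z^h(x',x_3+\tau)-Z^h(x',x_3)\big)e_i=\partial_i\int_{x_3}^{x_3+\tau}F^h(x',t)e_3\,dt .$$
The right side converges to $\tau\,\partial_ib$ in distributions. Since $AR^T=P^T$, it follows that
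$$(AZ)_{2\times2}=s_0(x')+x_3\nabla y^T\nabla b\qquad\text{for some }s_0\in L^2(\omega;\mathbb R^{2\times2}). \tag{19}$$

Next, $(R^h)^TF^h(A^h)^{-1}=\mathrm{Id}+h\Theta^h$, where
$$\Theta^h=(Z^h-B^h)(A^h)^{-1}\rightharpoonup\Theta=A^{-1}(AZ-AB)A^{-1}\quad\text{in }L^2(\omega'\times I).$$
Let $\chi^h$ be the indicator of $\{|\Theta^h|\le h^{-1/2}\}$. Then $\chi^h\to1$ in measure, so $\chi^h\Theta^h\rightharpoonup\Theta$. By (W1), (W3) and weak lower semicontinuity,
$$\liminf_{h\to0}\mathcal I^h(y^h)\ge\liminf_{h\to0}\frac12\int_{\omega'\times I}Q_3(x,\chi^h\Theta^h)\ge\frac12\int_{\omega'\times I}Q_3(x,\Theta).$$
Let $\omega'$ exhaust $\omega$. By (19) and (1), the resulting integral is at least $\mathcal I(y)$. ∎
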